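\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corollary}[propo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[propo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\mathfrak p}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Convergence of sign-changing solutions]{Convergence of sign-changing solutions for planar Cahn-Hilliard and diffusion equations with non-analytic nonlinearities}
\author{Claude}
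\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a gradient inequality of Kurdyka-\L ojasiewicz-Simon type for the operator $-\Delta u+g(u)$ on bounded planar domains with analytic boundary. The nonlinearity may contain arbitrary real powers $|u|^{p-1}u$, $p>1$. The inequality holds at every equilibrium, with no assumption on its sign, its nodal set or its linearization. Consequently, all bounded solutions of the Cauchy-Dirichlet problems for the Cahn-Hilliard equation (with classical or fractional mobility) and the semilinear heat equation converge to a single equilibrium. Moreover, every sign-changing solution of the fast diffusion equation has a unique extinction profile. The proof shows that the reduced energy is definable in an o-minimal structure, by describing all the ways in which a singular nodal point can split.
\end{abstract}

\maketitle

\section{Introduction}

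We study whether solutions of gradient-like parabolic problems with power nonlinearities converge as $t\to\infty$. Let $\Omega\subset\R^2$ be a bounded domain with real analytic boundary and let $s\in[0,1]$. Our model problem is
\begin{equation}\label{CH}
u_t+(-\Delta)^sw=0,\qquad w=-\Delta u+g(u)\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
with homogeneous Dirichlet conditions. This is the Cahn-Hilliard system for $s=1$ and the semilinear heat (or Allen-Cahn) equation for $s=0$. The function $g$ is the derivative of a potential such as
\begin{equation}\label{well}
\widehat g(r)=\frac{|r|^m}{m}-\frac{r^2}{2},\qquad m>2 .
\end{equation}

Bounded solutions approach the set of equilibria, but this set may contain continua. For second order equations on an interval, convergence to a single equilibrium was proved by Zelenyak and Matano \cite{Ze,Ma}. In two or more dimensions it can fail for a smooth nonlinearity $g(x,u)$ \cite{PS}. Simon \cite{Si} obtained it for analytic nonlinearities by extending the gradient inequality of \L ojasiewicz, and Rybka and Hoffmann \cite{RH} applied his method to the Cahn-Hilliard equation. The potential \eqref{well}, however, is analytic only if $m$ is an even integer.

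Feireisl and Simondon \cite{FS} found that a singularity of $g$ at the origin can be tolerated near a \emph{positive} equilibrium. Akagi, Schimperna and Segatti \cite{ASS}, whose work is our starting point, developed both approaches for fractional Laplacians. They prove convergence if $g$ is analytic, or if $g$ is singular at the origin and the limit has one sign. Since \eqref{CH} does not preserve signs, and phase separation produces equilibria of both signs, the natural remaining case is a non-analytic power at a sign-changing equilibrium. The results we know in that case need extra information on the equilibrium, for instance on the kernel of the linearization \cite{HR,Ch}. The same gap appears for fast diffusion, in a theory going back to Berryman and Holland \cite{BH}. The extinction profile of a nonnegative solution is unique \cite{FS}. For sign-changing solutions, convergence is known along subsequences \cite{AK} or under nondegeneracy \cite{Ak2}.

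We close this gap for planar analytic domains. The difficulty lies at the points where an equilibrium vanishes together with its gradient. Such points occur wherever nodal lines cross or reach $\partial\Omega$. Under perturbation they split into clusters with several widely separated scales, and the energy acquires fractional powers and logarithms of these scales. Thus one cannot expect the Lyapunov-Schmidt reduction of the energy to be analytic. We prove that it is definable in an o-minimal structure, so that Kurdyka's inequality \cite{Ku} applies.

To this end we decompose $\Omega$ into a finite tree of pieces, joined by long annuli. On each piece the nodal set is regular, and straightening it makes the equation analytic. The main estimate (Proposition \ref{P:neck}) says that the solution operator on an annulus depends on its conformal length like the Dulac map of a hyperbolic saddle. It has a power-logarithmic expansion, not necessarily convergent, and it extends to a complex domain so large that the expansion determines it.

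Straightening of level sets, bubble trees and matched expansions are classical devices. The use of such complex domains is due to Ilyashenko \cite{Il}. Kaiser, Rolin and Speissegger \cite{KRS} proved o-minimality for expansions without logarithms, and Kaiser \cite{Ka} applied it to the linear Dirichlet problem in domains with corners. We need logarithms and values in Banach spaces, so we prove the required statement in the Appendix. The fields of germs used there are close to those of \cite{Il,GKS}. Separation of expansions on nested complex domains, used to exclude sequences of isolated zeros, is also the strategy of the recent preprint \cite{OAI} on limit cycles. We use no result from it.

The argument depends on singular nodal points being isolated. It does not cover higher dimensions, a fractional Laplacian in the second equation of \eqref{CH}, or the mass-conserving Neumann problem. It also gives no explicit rate of convergence.

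Section \ref{S:pre} collects preliminaries and Section \ref{S:main} states the results. Section \ref{S:neck} treats long annuli, and Section \ref{S:def} proves that the reduced energy is definable. The gradient inequality and the convergence theorems are deduced in Sections \ref{S:KL} and \ref{S:conv}.

\section{Preliminaries}\label{S:pre}

\subsection{Notation}
We identify $\R^2$ with $\C$. Let $\mathcal X_s$ be the space of $v\in H^s(\R^2)$ vanishing outside $\Omega$, with norm $\|(-\Delta)^{s/2}v\|_{L^2(\R^2)}$. The Riesz isomorphism $\mathfrak A_s:\mathcal X_s\to\mathcal X_s'$ is the weak form of $(-\Delta)^s$. A \emph{singular zero} of a function is a point, possibly on the boundary, where the function and its gradient vanish. In every asymptotic expansion the exponents are real, and only finitely many terms lie below any given order.

\subsection{O-minimal structures}
A \emph{structure} is a collection of subsets of the spaces $\R^n$ that contains the semialgebraic sets and is closed under Boolean operations, products and projections. Its members, and the maps whose graphs are members, are called \emph{definable}. It is \emph{o-minimal} if each definable subset of $\R$ is a finite union of points and intervals. We use three known results.

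\begin{propo}[Lion \cite{Li}]\label{P:Lion}
For each $n$, let $\mathfrak F_n$ be an algebra of real analytic functions on $\R^n$ containing the polynomials. Suppose the family is closed under partial derivatives, right composition with affine maps, and inversion of nowhere vanishing functions. If every $F\in(\mathfrak F_n)^n$, for every $n$, has finitely many nondegenerate zeros, then all these functions are definable in one o-minimal structure.
\end{propo}

\begin{propo}[Speissegger \cite{Sp}]\label{P:Sp}
Let $H$ be a $C^2$ function on a connected open set. If $\nabla H$ is definable in an o-minimal structure, then $H$ is definable in a larger o-minimal structure.
\end{propo}

Indeed, the graph of $H$ is a Rolle leaf of $dy-\nabla H\cdot dx$, so it belongs to the Pfaffian closure.

\begin{propo}[Kurdyka \cite{Ku}]\label{P:Ku}
Let $H$ be a $C^1$ function on a bounded open set, definable in an o-minimal structure, and let $c\in\R$. There are $\rho>0$ and a continuous nondecreasing $\Theta:(0,\rho)\to(0,\infty)$, with $1/\Theta$ integrable, such that $|\nabla H|\ge\Theta(|H-c|)$ wherever $0<|H-c|<\rho$.
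\end{propo}

\subsection{Dulac functions}
Set $\Pi_C=\{L\in\C:\Re L>C|L|^{1/2}\}$.

\begin{defi}
A function $N$ of large real $L$, with values in a real Banach space, is a \emph{Dulac function} if it extends to a bounded holomorphic function on some $\Pi_C$ and
\begin{equation}\label{dulac}
N(L)\sim\sum_{\lambda>0}e^{-\lambda L}p_\lambda(L)\qquad\text{as }L\to+\infty,
\end{equation}
where the $p_\lambda$ are polynomials with coefficients in that space. A \emph{Dulac-analytic function} is a function
\[
F(b,L)=\mathcal F\big(b,N_1(L_1),\dots,N_l(L_l)\big),\qquad b\in\R^n,
\]
where the $N_i$ are Dulac functions and $\mathcal F$ is real valued and analytic near the origin.
\end{defi}

Expansion \eqref{dulac} automatically holds uniformly on a smaller domain $\Pi_{C'}$. To see this, put $L=\zeta+C_1\sqrt{\zeta+1}$ with $C_1$ large. This maps $\{\Re\zeta\ge0\}$ into $\Pi_C$. A remainder of order $e^{-nL}$ on the real axis is bounded on this half-plane, so it is $O(e^{-n\Re\zeta})$ by the Phragm\'en-Lindel\"of theorem in each quadrant. Finally, $\Re\zeta\ge\frac12\Re L$ on $\Pi_{C'}$ for large $C'$. It follows that $N'$ is a Dulac function and that \eqref{dulac} can be differentiated.

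\begin{propo}\label{P:omin}
There is an o-minimal structure in which every Dulac-analytic function is definable on $\{|b|<\delta,\ L_i>1/\delta\}$, for some $\delta>0$ depending on the function.
\end{propo}

The proof is given in the Appendix.

\section{Main results}\label{S:main}

Throughout, $\Omega\subset\R^2$ is a bounded domain with real analytic boundary, and $g$ satisfies the following assumptions.
\begin{enumerate}
\item[(H1)] $g\in C^1(\R)$ is real analytic on $\R\setminus\{0\}$, and $g'$ has at most polynomial growth.
\item[(H2)] There are real numbers $\kappa_1,\dots,\kappa_l>0$ and convergent power series $G_\pm$ such that
\[
g(r)=r\,G_\pm(|r|^{\kappa_1},\dots,|r|^{\kappa_l})\qquad\text{for small }\pm r>0 .
\]
\end{enumerate}
They hold for every finite linear combination of $r$ and of powers $|r|^{p-1}r$, $|r|^p$ with real $p>1$. Let $\widehat g$ be the primitive of $g$ vanishing at $0$. The energy
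\[
E(v)=\frac12\int_\Omega|\nabla v|^2\,dx+\int_\Omega\widehat g(v)\,dx
\]
is of class $C^2$ on $H^1_0(\Omega)$, and $E'(v)=-\Delta v+g(v)$. Its critical points are called \emph{equilibria}.

\begin{defi}
A \emph{weak solution} of \eqref{CH} is a pair $(u,w)$, with $u:[0,\infty)\to H^1_0(\Omega)$ weakly continuous and $w\in L^2_{\rm loc}([0,\infty);\mathcal X_s)$, such that $u_t+\mathfrak A_sw=0$, $w=E'(u)$ for a.e.\ $t$, and
\begin{equation}\label{ei}
E(u(t_2))+\int_{t_1}^{t_2}\|w\|_{\mathcal X_s}^2\,dt\le E(u(t_1))\qquad\text{for }0\le t_1\le t_2 .
\end{equation}
\end{defi}

\begin{theorem}[Convergence to equilibria]\label{T:conv}
Let $s\in[0,1]$ and let $(u,w)$ be a weak solution of \eqref{CH} with $u$ bounded in $H^1_0(\Omega)$. Then $u(t)$ converges strongly in $H^1_0(\Omega)$ to a single equilibrium as $t\to\infty$.
\end{theorem}

Boundedness follows from \eqref{ei} if $\widehat g$ is bounded below. So all solutions converge for the potential \eqref{well}, for every real $m>2$. Likewise, every global solution of $u_t=\Delta u+|u|^{p-1}u$, $p>1$, converges, since such solutions are bounded in $H^1_0(\Omega)$ by \cite{CL}.

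\begin{theorem}[Uniqueness of extinction profiles]\label{T:FD}
Let $q>2$ and let $u$ be the energy solution of $\partial_t(|u|^{q-2}u)=\Delta u$ in $\Omega$, with zero boundary values and initial datum in $H^1_0(\Omega)\setminus\{0\}$. Let $t_*$ be its extinction time. Then
\[
(t_*-t)^{-1/(q-2)}u(t)\to\phi\quad\text{in }H^1_0(\Omega)\quad\text{as }t\nearrow t_*,
\]
where $\phi\ne0$ solves $-\Delta\phi=\frac{q-1}{q-2}|\phi|^{q-2}\phi$.
\end{theorem}

Both results rest on the following inequality.

\begin{theorem}[Gradient inequality at arbitrary equilibria]\label{T:KL}
Let $\phi$ be any equilibrium. There are $\delta>0$ and a continuous nondecreasing function $\Theta:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$ and with $\int_0^1dr/\Theta(r)<\infty$, such that
\begin{equation}\label{KL}
\Theta\big(|E(v)-E(\phi)|\big)\le\|-\Delta v+g(v)\|_{H^{-1}(\Omega)}
\end{equation}
whenever $\|v-\phi\|_{H^1_0(\Omega)}<\delta$.
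\end{theorem}

Bounded sets of equilibria are precompact, and by \eqref{KL} the energy is locally constant on the set of equilibria. This gives the next statement; see \cite{BF} for background on its second part.

\begin{corollary}
The energy takes finitely many values on each bounded set of equilibria. In particular, for $q>2$ the critical values of $\int_\Omega|\nabla v|^2$ on $\{v\in H^1_0(\Omega):\|v\|_{L^q}=1\}$ have no finite accumulation point.
\end{corollary}

\section{Solutions on long cylinders}\label{S:neck}

\subsection{Straightening the nodal lines}
Near any point of $\overline\Omega$ there is a conformal coordinate $z$ in which the equilibrium equation reads $\Delta u=a(z)g(u)$, with $a$ real analytic near $0$. At a boundary point we use the analyticity of $\partial\Omega$ to map $\Omega$ locally onto the upper half-plane. Let $S=\R/2\pi\mathbb Z$ in the interior case. In the boundary case let $S=(0,\pi)$, with Dirichlet conditions understood.

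Fix an integer $k\ge2$ and write
\begin{equation}\label{coord}
z=z_0+re^{-t+i\theta},\qquad u=Ae^{-kt}U(t,\theta),\qquad \theta\in S,
\end{equation}
with small $z_0\in\C$, $r\in\C\setminus\{0\}$ and $A\in\R\setminus\{0\}$. In the boundary case $z_0$ is real and $r>0$. With $\mathcal L=(\partial_t-k)^2+\partial_\theta^2$, the equation becomes
\[
\mathcal LU=|re^{-t}|^2a(z)\,U\,G_{\operatorname{sign}(AU)}\big((|A|^{\kappa_i}e^{-k\kappa_it}|U|^{\kappa_i})_i\big).
\]
For $U$ close to $\sin k\theta$ in $C^1$, define a small function $h(t,\theta)$ by
\begin{equation}\label{straight}
U\big(t,\theta-k^{-1}h\cos k\theta\big)=(1+h\sin k\theta)\sin k\theta .
\end{equation}
To first order, $h=U-\sin k\theta$. At the displaced point, the sign of $U$ is that of $\sin k\theta$, and $|U|^\kappa=|\sin k\theta|^\kappa(1+h\sin k\theta)^\kappa$ is analytic in $h$. Since $\mathcal L\sin k\theta=0$, the chain rule gives
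\begin{equation}\label{neck}
\mathcal Lh=Q[h]:=Q_0\big(\theta,h,\nabla h,(\mu_ie^{-\alpha_it})_i,z_0\big)+Q_1(\theta,h,\nabla h)\cdot\nabla^2h .
\end{equation}
Here $\mu=(\Re r,\Im r,(|A|^{\kappa_i})_i)$ and $\alpha=(1,1,(k\kappa_i)_i)$. The functions $Q_0,Q_1$ are bounded, measurable in $\theta$, and holomorphic in a fixed neighborhood of the origin in the other real variables. Moreover,
\begin{equation}\label{Qsmall}
Q_0=O\Big(|h|^2+|\nabla h|^2+\sum|\mu_ie^{-\alpha_it}|\Big),\qquad Q_1=O(|h|+|\nabla h|).
\end{equation}

\subsection{The solution operator}
We consider \eqref{neck} on $[0,L]\times S$, where $L\le\infty$. Write $|\cdot|_t$ and $\|\cdot\|_t$ for the $L^4$ and $W^{2,4}$ norms on the part of the cylinder within distance $1$ of $\{t\}\times S$. Fix $\delta>0$ with $3\delta<\min_i\alpha_i\le1$, and put
\[
\omega(t)=e^{-\delta t}+e^{-\delta(L-t)},\qquad \|h\|_\omega=\sup_{0\le t\le L}\|h\|_t/\omega(t).
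\]

On the $j$-th Fourier mode in $\theta$, the characteristic roots of $\mathcal L$ are $k\pm j$. They are nonzero integers, except for one simple zero when $j=k$. For $f$ supported in $-1\le t\le L+1$ with $|f|_t\le\omega(t)$, let $\G f$ be the unique bounded solution of $\mathcal Lh=f$ on $\R\times S$ whose $k$-th mode vanishes at $t=L/2$. On each mode $j\ne k$, $\G$ is convolution with a kernel bounded by $Ce^{-|t|}$. On the mode $k$, it is such a convolution followed by integration from $L/2$. This gives local $L^2$ bounds, and local elliptic estimates then yield
\begin{equation}\label{G}
\|\G f\|_\omega\le C,\qquad\text{with $C$ independent of }L .
\end{equation}
The same holds with $3\delta$ in place of $\delta$.

Let $\varphi^+\in L^4((-1,0)\times S)$ and $\varphi^-\in L^4((0,1)\times S)$ be extended by zero. For data $\mathbf d=(\varphi^+,\varphi^-,\mu,z_0)$, consider
\begin{equation}\label{int}
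h=\G\big(\varphi+\mathbf 1_{[0,L]}Q[h]\big)\quad\text{on }[0,L]\times S,\qquad \varphi=\varphi^++\varphi^-(\cdot-L).
\end{equation}
If $L=\infty$, the term $\varphi^-$ is absent.

\begin{propo}\label{P:neck}
There is $\varepsilon_0>0$ such that, for complex data with $\|\mathbf d\|<\varepsilon_0$ and all large $L\le\infty$, the following holds.
\begin{enumerate}
\item[\rm(i)] Equation \eqref{int} has a solution with $\|h\|_\omega\le C\|\mathbf d\|$, holomorphic in $\mathbf d$. Any solution with $\|h\|_\omega<\infty$ and $\|h\|_{C^1}\le\varepsilon_0$ coincides with it.
\item[\rm(ii)] For finite $L$, let $N(L)$ be the map
\[
\mathbf d\mapsto\big(h|_{[0,2]\times S},\ h(L+\cdot)|_{[-2,0]\times S}\big)\in W^{2,4}\times W^{2,4},
\]
regarded as an element of the Banach space of bounded holomorphic maps on $\{\|\mathbf d\|<\varepsilon_0\}$. Then $N(L)$ has a limit $N_\infty$, and $N-N_\infty$ is a Dulac function.
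\end{enumerate}
\end{propo}

\begin{proof}
Part (i) follows from \eqref{Qsmall}, \eqref{G} and the contraction principle. For uniqueness, note that any such solution satisfies $\|h\|_\omega\le C(\|\mathbf d\|+\varepsilon_0\|h\|_\omega)$, so it lies in the ball of contraction. We prove (ii) in three steps.

\step{Step 1. Continuation in $L$.}
Let $\ell$ be large and real. Let $\chi$ be smooth, with $0\le\chi'\le1$, $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$ and $\chi(0)=\frac12$. For $|\Re\zeta|<\frac12$ and $|\Im\zeta|<\ell^3$, put
\[
t=\gamma(\tau)=\tau+\zeta\chi(\tau-\ell/2),\qquad 0\le\tau\le\ell .
\]
In \eqref{int}, replace $\partial_t$ by $\gamma'(\tau)^{-1}\partial_\tau$, and take the integrals defining $\G$ along $\gamma$. Call the resulting operators $Q_\zeta$ and $\G_\zeta$. Norms and weights now refer to $\tau$ and $\ell$.

We have $\frac12\le\Re\gamma'\le\frac32$, so the kernels keep their exponential bounds. The factor $\gamma'$ differs from $1$ only in the middle zone $|\tau-\ell/2|\le1$, where $\omega\le Ce^{-\delta\ell/2}$. The principal part factors as $(\partial_\theta+i\gamma'^{-1}\partial_\tau)(\partial_\theta-i\gamma'^{-1}\partial_\tau)$, and $\Re(1/\gamma')\ge c\ell^{-6}$. Freezing coefficients on balls of radius $\ell^{-C}$ therefore gives local $W^{2,4}$ estimates in the middle zone with constants at most $\ell^C$. Hence $|f|_\tau\le\omega(\tau)$ implies
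\[
\|\G_\zeta f\|_\tau\le C\widetilde\omega(\tau),\qquad\widetilde\omega=\omega+\ell^Ce^{-\delta\ell/2}.
\]
The only large coefficients in $Q_\zeta$ come from $\gamma''$. They are $O(\ell^3)$, multiply quadratic terms, and are supported in the middle zone. For large $\ell$ we have
\[
\widetilde\omega^2+e^{-3\delta\tau}\widetilde\omega\le C\omega\quad\text{everywhere},\qquad \ell^3\widetilde\omega^2\le\omega\quad\text{for }|\tau-\ell/2|\le2 .
\]
Thus $f\mapsto Q_\zeta[\G_\zeta(\varphi+f)]$ is a contraction on a small ball $\{|f|_\tau\le\varepsilon\omega(\tau)\}$, uniformly in $\ell$, $\zeta$ and $\mathbf d$. Its fixed point is holomorphic in $(\zeta,\mathbf d)$.

For real $\zeta$ we have only reparametrized the problem of length $\ell+\zeta$. So $N$ extends to each rectangle $\{\ell+\zeta\}$ with a uniform bound. The extensions agree on overlaps by the identity theorem, and the rectangles cover some $\Pi_C$.

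\step{Step 2. A class of expansions.}
From now on $L$ is real and $t'=L-t$. All functions below are holomorphic in $\mathbf d$, all estimates are uniform in $\mathbf d$, and the exponents and degrees do not depend on $\mathbf d$.

Let $\E$ be the class of functions on $[0,\infty)\times S$ with an asymptotic expansion, in the local norms, in terms $t^me^{-\lambda t}c(\theta)$ with $\lambda\ge0$. Let $\E_\sigma$ be the subclass with all $\lambda>\sigma$. We use $W^{2,4}$ for solutions, $L^4$ for right-hand sides and $L^\infty$ for bounded factors. Since $Q$ is affine in $\nabla^2h$, no product contains two unbounded factors.

For $a\in\E$, call $a(t,\theta)$ a \emph{left atom} and $a(t',\theta)$ a \emph{right atom}. A \emph{combination} of atoms is a finite sum of atoms with coefficients $L^me^{-\lambda L}$, $\lambda\ge0$. Let $\W_\sigma$ be the class of $L$-dependent functions having an asymptotic expansion, uniform on $[0,L]$, in terms $L^me^{-\lambda L}\times(\text{atom})$ with $\lambda\ge\sigma$. We need two facts.
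\begin{enumerate}
\item[(E1)] $\W_\sigma\W_{\sigma'}\subset\W_{\sigma+\sigma'}$. The product of a left and a right atom from $\E_\sigma$ lies in $\W_\sigma$. The product of an atom from $\E_{2\delta}$ with any atom is, modulo $\W_\delta$, a combination of atoms from $\E_\delta$.
\item[(E2)] $\G\W_\sigma\subset\W_\sigma$, functions on $[0,L]$ being extended by zero. For a left atom $a\in\E_\delta$ we have $\G a\equiv\G^+a$ modulo $\W_{\delta/2}$, where $\G^+$ is the operator for $L=\infty$, and $\G^+a\in\E_\delta$. The same holds for right atoms, with the corresponding operator $\G^-$, and for the sources $\varphi^\pm$.
\end{enumerate}

To prove (E1), let $a_\lambda$ be the part of the expansion of $a$ with exponent $\lambda$, and let $a_{\ge\lambda}$, $a_{>\lambda}$ be the corresponding remainders. Then
\[
a(t)b(t')=\sum_{\lambda\le n}\big(a_{\ge\lambda}(t)b_\lambda(t')+a_\lambda(t)b_{>\lambda}(t')\big)+a_{>n}(t)b_{>n}(t').
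\]
The term with index $\lambda$ is $e^{-\lambda L}$ times a polynomial in $L$ whose coefficients are sums of atoms. The last term is $O(e^{-nL})$. This gives (E1). An analytic function of small left and right atoms from $\E_{2\delta}$ is treated in the same way, after grouping its monomials by the smaller of their left and right degrees.

To prove (E2), let $b$ be a solution of polynomial growth of $\mathcal Lb=\mathbf 1_{t>0}a$ on $\R\times S$. Each term $t^me^{-\lambda t}c(\theta)$ has a particular solution that is a finite sum of terms of the same form. Subtracting these and using the mode formulas shows that $b\in\E$. Next, $\G(\mathbf 1_{[0,L]}a)$ differs from $b$ by two terms. The first is the solution with source $\mathbf 1_{t>L}a$ that decays as $t\to-\infty$. Expanding $a$ on $t>L$ expands this solution in right atoms. The second is independent of $t$ and cancels the $k$-th mode at $L/2$. Both lie in $\W_0$. If $a\in\E_\delta$ and $b=\G^+a$, they lie in $\W_\delta$ and $\W_{\delta/2}$ respectively. Right atoms are symmetric, and on remainders $\G$ loses at most a factor $CL$.

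\step{Step 3. The expansion of $h$.}
Let $h^\pm$ be the small solutions of the two half-cylinder problems, with $\mu=0$ for $h^-$. They decay at rate $3\delta$. By \eqref{Qsmall}, an expansion of $h^\pm$ up to order $\lambda$ gives one of $Q[h^\pm]$, and then of $h^\pm$, up to order $\lambda+2\delta$. So $h^\pm\in\E_{2\delta}$.

Put $h_0=h^+(t)+h^-(t')$ and $\mathcal R(h)=h-\G(\varphi+Q[h])$. By (E1) and (E2),
\[
\mathcal R(h_0)\in\W_{\delta/2},\qquad Q'[h_0]\equiv B^++B^-\pmod{\W_\delta}.
\]
Here $B^\pm$ are the linearizations at $h^\pm$. Their coefficients are small left and right atoms from $\E_{2\delta}$.

We claim that for each atom $a$ there is a combination $\widetilde a$ with $\mathcal R'(h_0)\widetilde a\equiv a$ modulo $\W_{\delta/2}$. For a left atom in $\E_\delta$, take $\widetilde a=(I-\G^+B^+)^{-1}a$. The inverse exists by a Neumann series in the weighted norm, and $\widetilde a\in\E_\delta$ by the bootstrap above. The term $B^-\widetilde a$ lies in $\W_\delta$, so the claim holds. Right atoms in $\E_\delta$ are symmetric. For a general atom, $\mathcal R'(h_0)a-a$ is, modulo $\W_{\delta/2}$, a combination of atoms from $\E_\delta$, and the previous cases apply.

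Suppose now that $h_j-h_0\in\W_{\delta/2}$ and $\mathcal R(h_j)\in\W_\sigma$ with $\sigma\ge\delta/2$. Apply the claim to the finitely many terms of $\mathcal R(h_j)$ of order below $\sigma+\delta/2$. By Taylor's formula we obtain $h_{j+1}$ with $h_{j+1}-h_j\in\W_\sigma$ and $\mathcal R(h_{j+1})\in\W_{\sigma+\delta/2}$. For large $L$, both $h$ and $h_j$ are small in the local norms, so \eqref{Qsmall} and \eqref{G} give $\|h-h_j\|_\omega\le2\|\mathcal R(h_j)\|_\omega$. As $j$ is arbitrary, $h-h_0\in\W_{\delta/2}$. Restriction to the two ends gives \eqref{dulac} for $N-N_\infty$.
\end{proof}

\section{Definability of the reduced energy}\label{S:def}

\subsection{A localized reduction}\label{Ss:red}
Let $\phi$ be an equilibrium such that $\mathscr L=-\Delta+g'(\phi)$ has a nontrivial kernel $\mathcal N$, with basis $e_1,\dots,e_n$. Fix a disc $B\Subset\Omega$ and a nonzero $\chi\in C_c^\infty(B)$ with $\chi\ge0$. Define
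\[
P:H^1_0(\Omega)\to\R^n,\qquad Pv=\Big(\varepsilon\int_\Omega\chi e_jv\,dx\Big)_j .
\]
By unique continuation, $P$ is injective on $\mathcal N$. The Schur complement of $\mathscr L+P^*P$ on $\mathcal N$ is therefore $\varepsilon^2$ times a positive definite matrix, plus $O(\varepsilon^4)$. We fix $\varepsilon$ so small that $\mathscr L+P^*P:H^1_0\to H^{-1}$ is invertible.

Then $\mathcal M=E'+P^*P$ is a $C^1$ diffeomorphism near $\phi$. For $\xi$ in an open neighborhood $O$ of $P\phi$, set
\[
u_\xi=\mathcal M^{-1}(P^*\xi),\qquad\eta_\xi=\xi-Pu_\xi,\qquad H(\xi)=E(u_\xi)+\tfrac12|\eta_\xi|^2 .
\]
The map $\xi\mapsto u_\xi$ is $C^1$ into $W^{2,4}(\Omega)$, and
\begin{equation}\label{forced}
-\Delta u_\xi+g(u_\xi)=P^*\eta_\xi,\qquad\nabla H(\xi)=\eta_\xi .
\end{equation}
In particular $H\in C^2(O)$, and $u_\xi$ solves the unforced equation outside $B$.

\begin{propo}\label{P:def}
Let $\Xi\Subset O$ be open, connected and semialgebraic. Suppose that
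\begin{equation}\label{nonvan}
0<\|u_\xi\|_{L^\infty}+|\eta_\xi|\le C\min_{\overline B}|u_\xi|\qquad\text{for }\xi\in\Xi .
\end{equation}
Then $H|_\Xi$ is definable in an o-minimal structure.
\end{propo}

By Proposition \ref{P:Sp}, it is enough to show that $\nabla H|_\Xi$ is definable in the structure of Proposition \ref{P:omin}. We shall prove:
\begin{enumerate}
\item[$(\star)$] For every ultrafilter $\mathcal U$ on $\Xi$, the graph of $\nabla H|_\Xi$ has a definable subset whose projection to $\Xi$ belongs to $\mathcal U$.
\end{enumerate}
Finitely many such subsets then cover the graph. Otherwise the complements of their projections would lie in a common ultrafilter, contradicting $(\star)$.

For the rest of this section $\mathcal U$ is fixed. Limits are taken along $\mathcal U$, and statements are meant for $\mathcal U$-almost all $\xi$.

\subsection{Splitting of a singular zero}

\begin{lemma}\label{L:split}
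Let $V_\xi\to V$ in $W^{2,4}$ near a singular zero $p$ of $V$. Suppose that $|\Delta V_\xi|\le C|V_\xi|$ and that $V$ does not vanish identically near $p$. Then there are $k\ge2$, $c_\xi\to c\in\C\setminus\{0\}$, $p_\xi\to p$ and $0\le\rho_\xi\to0$ such that, for small $\rho>\rho_\xi$,
\begin{equation}\label{annulus}
\big\|\rho^{-k}V_\xi(p_\xi+\rho y)-\Im(c_\xi y^k)\big\|_{W^{2,4}(1<|y|<10)}\le C\big(\rho^{1/2}+\rho_\xi/\rho\big).
\end{equation}
If $\rho_\xi>0$, then $\rho_\xi^{-k}V_\xi(p_\xi+\rho_\xi y)$ converges in $W^{2,4}_{\rm loc}(\C)$ to a harmonic polynomial with leading part $\Im(cy^k)$, all of whose zeros have order less than $k$. If $p$ is real and the $V_\xi$ are odd across the real axis, then $p_\xi$ and $c_\xi$ are real.
\end{lemma}

\begin{proof}
Write $\Delta V_\xi=q_\xi V_\xi$ with $q_\xi$ bounded. On a small disc centered at $p$, let $b_\xi$ solve the same equation with boundary value $1$. Then $\frac12\le b_\xi\le2$, and $b_\xi$ is bounded in $W^{2,4}$. The quotient $v_\xi=V_\xi/b_\xi$ solves $\operatorname{div}(b_\xi^2\nabla v_\xi)=0$, so $|\overline\partial\partial v_\xi|\le C|\partial v_\xi|$.

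By the similarity principle \cite{Ve}, $\partial v_\xi=e^{s_\xi}f_\xi$ with $f_\xi$ holomorphic and $s_\xi$ bounded in $C^{1/2}$. The limit of $f_\xi$ is not identically zero. Let $k-1\ge1$ be its order at $p$. By Hurwitz's theorem, on a smaller disc,
\[
\partial v_\xi(z)=m_\xi(z)\prod_{i=1}^{k-1}(z-z_{i,\xi}),\qquad z_{i,\xi}\to p,
\]
with $m_\xi$ and $1/m_\xi$ bounded in $C^{1/2}$. Let $p_\xi$ be the mean of the $z_{i,\xi}$, and put
\[
\rho_\xi=\max\Big\{\max_i|z_{i,\xi}-p_\xi|,\ |v_\xi(p_\xi)|^{1/k}\Big\},\qquad c_\xi=\frac{2i}k\,(b_\xi m_\xi)(p_\xi).
\]
Integration from $p_\xi$ gives \eqref{annulus} and the convergence in $C^1$. The rescaled equation upgrades both to $W^{2,4}$.

If the limit polynomial had a zero of order $k$, all its critical points would coincide with this zero. Their mean is $0$, so the zero would be the origin. This contradicts the choice of $\rho_\xi$. In the odd case $b_\xi$ is even and $\partial v_\xi(\bar z)=-\overline{\partial v_\xi(z)}$, which gives the last assertion.
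\end{proof}

\subsection{Proof of Proposition \ref{P:def}}
We prove $(\star)$ in four steps.

\step{Step 1. The tree.}
Let $A_0=1$ if $\lim\|u_\xi\|_{L^\infty}>0$, and $A_0=\|u_\xi\|_{L^\infty}$ otherwise. By \eqref{forced} and \eqref{nonvan}, $|\Delta u_\xi|\le C|u_\xi|$ in $\Omega$, and $\widetilde\eta=\eta_\xi/A_0$ converges. Also $u_\xi/A_0$ converges in $W^{2,4}(\Omega)$ to a function $U_0$ without zeros in $\overline B$. By unique continuation, $U_0$ vanishes on no open set. It is the root of our tree.

Apply Lemma \ref{L:split} at each singular zero of $U_0$, using a conformal coordinate and odd reflection at boundary points. By \eqref{annulus} these zeros are isolated, hence finite in number. To each we attach an edge, with coordinates \eqref{coord} centered at $p_\xi$ and the unknown $h$ of \eqref{straight}. We normalize $\arg r$ and $A$ as follows. For a boundary edge only $A$ is adjusted.

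If $\rho_\xi=0$, we choose them to match $\Im(c_\xi y^k)$ exactly. Then $\|h\|_t=O(e^{-t/2})$. The edge has infinite length and no second vertex.

If $\rho_\xi>0$, we choose them so that the $k$-th mode of $h$ vanishes on the circle of radius $\rho_\xi^{1/2}$. This requires only an $o(1)$ correction to the angle and a factor $1+o(1)$ in the amplitude given by $c_\xi$. Indeed, by \eqref{annulus} that mode, as a function of the corrections, converges uniformly to a local diffeomorphism vanishing at the origin, and a degree argument applies. We then rescale by $\rho_\xi$, with this rotation and amplitude. The limit is a harmonic polynomial with leading part $\Im y^k$, on the plane or the half-plane. It is the second vertex of the edge.

We repeat the construction at the singular zeros of each new polynomial. The orders decrease strictly, so we obtain a finite tree. For each vertex $v$ we have rescalings $V_{v,\xi}$ of $u_\xi$ converging in $W^{2,4}_{\rm loc}$ to a limit $U_v$.

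\step{Step 2. Unknowns on the pieces.}
Let $\Sigma_v$ be the closed domain of $U_v$ with its singular zeros removed. Each puncture is a cylindrical end, and so is infinity if $v$ is not the root. On each end, $U_v$ is a multiple of $e^{-kt}(\sin k\theta+o(1))$.

Choose maps $\Phi(y,h)\in\C$ and $\Lambda(y,h)\in\R$, smooth in $y\in\Sigma_v$ and analytic in the small scalar $h$, with these properties:
\begin{itemize}
\item $\Phi(y,0)=y$ and $\Lambda(y,0)=1$, and for the root $\Phi(y,h)=y$ on $B$;
\item far out in the ends, $\Phi$ is the map $\theta\mapsto\theta-k^{-1}h\cos k\theta$ and $\Lambda=1+h\sin k\theta$;
\item $U_v\,\partial_h\Lambda-\nabla U_v\cdot\partial_h\Phi>0$ at $h=0$.
\end{itemize}
Such maps exist locally because $U_v$ has no singular zero on $\Sigma_v$. The last condition is convex, so a partition of unity joins them.

Next choose a smooth $\psi_v$ that vanishes on $\partial\Sigma_v$, equals the exact multiple of $e^{-kt}\sin k\theta$ far out in each end, and is very close to $U_v$ in $C^1$. In the ends, closeness is measured after multiplication by $e^{kt}$.

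Finally, we allow for the small changes of center, rotation and amplitude at each puncture. Denote all of these by $\pi$. Take a cutoff $\zeta(y)$ equal to $1$ near the puncture. In the conformal coordinate, compose $\Phi$ with the Euclidean motion with parameters $\zeta(y)\pi$, and multiply $\Lambda$ by the corresponding amplitude factor. At boundary punctures the motion is a horizontal translation.

By the implicit function theorem, the relation
\begin{equation}\label{piece}
V_{v,\xi}\big(\Phi(y,h_v(y),\pi)\big)=\psi_v(y)\,\Lambda(y,h_v(y),\pi)
\end{equation}
defines a function $h_v$ that is small in $C^1$ and vanishes on $\partial\Sigma_v$. In the ends it agrees with the unknown $h$ of the edges. Along $\mathcal U$ we have $\pi\to0$. Differentiating \eqref{piece} twice shows that $h_v$ converges in $W^{2,4}_{\rm loc}$.

Now fix a small $\rho_*>0$. On each edge $e$, put $t=0$ at radius $\rho_*$ and $t=L_e$ at radius $\rho_\xi/\rho_*$. Then $\rho_\xi=\rho_*^2e^{-L_e}$, and the normalization of Step 1 takes place at $t=L_e/2$. Let $D_v$ be the compact part of $\Sigma_v$ obtained by cutting the outgoing edges at $t=2$ and the incoming edge at $t=L_e-2$.

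For small $\rho_*$, relations \eqref{piece} and \eqref{straight} agree on the parts $|t|\le2$ and $|t-L_e|\le2$ of each edge. By \eqref{annulus}, $\|h\|_t\le C\rho_*^{1/2}+o(1)$ along the whole edge, and $\mu$, $z_0$ are small. The number $\varepsilon_0$ of Proposition \ref{P:neck} does not depend on $\rho_*$, so we can make all these quantities much smaller than $\varepsilon_0$.

\step{Step 3. The matching system.}
The unknowns are $\mathbf h=(h_v)_v$, with $h_v\in W^{2,4}(D_v)$ vanishing on $\partial\Sigma_v$, together with $\pi$, $\widetilde\eta$ and the finite lengths $L_e$. If $A_0\to0$, we add $L_0=-\log A_0$ to the lengths. The position, scale and amplitude of every piece and edge are analytic functions of $\pi$ and of finitely many exponentials $e^{-\lambda L_e}$, $\lambda>0$. The same is true of the powers $|A|^{\kappa_i}$ of the amplitudes. We impose two sets of equations.
\begin{enumerate}
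\item[(M1)] On each $D_v$, the rescaled equation \eqref{forced}, pulled back by \eqref{piece}.
\item[(M2)] On the collars $0\le t\le2$ and $L_e-2\le t\le L_e$ of each edge, the adjacent functions $h_v$ equal $N_e(L_e)(\mathbf d_e)$.
\end{enumerate}
In $\mathbf d_e$ we take $\varphi^+=\mathcal L(\beta h_v)$ on $-1<t<0$, where $\beta(t)$ is a fixed cutoff equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. The source $\varphi^-$ is defined symmetrically. An infinite edge has only one collar, and there we use the solution for $L=\infty$.

The unknowns obtained from $u_\xi$ solve this system. Indeed, $h$ multiplied by the two cutoffs is bounded on $\R\times S$, and its $k$-th mode vanishes at $L_e/2$. So it satisfies \eqref{int}, and Proposition \ref{P:neck}(i) gives (M2).

Conversely, take any solution of (M1)--(M2) close to the limit values. The maps $y\mapsto\Phi(y,h_v(y),\pi)$ are $C^1$-close to the identity and preserve the boundary. The pieces and edges therefore glue to a bounded solution $u$ of $-\Delta u+g(u)=P^*\eta$, with $\eta=A_0\widetilde\eta$ and zero boundary values. The centers of infinite edges are removable singularities.

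These solutions are uniformly bounded, hence precompact in $H^1_0$. As the unknowns tend to their limit values, every limit point solves the same equation as $\lim u_\xi$ and agrees with it on $B$. By unique continuation it equals $\lim u_\xi$. So in a small enough neighborhood of the limit values, $u$ lies where $\mathcal M$ is injective. Therefore
\begin{equation}\label{out}
(\eta+Pu,\ \eta)\ \text{ belongs to the graph of }\nabla H .
\end{equation}

\step{Step 4. Reduction to finite dimensions.}
Let $\mathbf N$ collect the Dulac functions $N_e(L_e)-N_{e,\infty}$ and the exponentials $e^{-\lambda L_e}$. Regard $\mathbf N$ as an independent variable in a Banach space. The system then reads
\[
\mathcal S(\mathbf h,\pi,\widetilde\eta,\mathbf N)=0,
\]
with values in a product of $L^4$ and $W^{2,4}$ spaces. The map $\mathcal S$ is analytic near the limit point, where $\mathbf N=0$. Indeed, the pulled-back Laplacian is analytic in $(h_v,\pi)$, because $W^{2,4}\subset C^1$. By (H1) and (H2), $\Lambda\mapsto g(\psi\Lambda)$ is holomorphic near $1$, uniformly for bounded real $\psi$. On pieces whose amplitude $A$ tends to zero, $g(A\psi\Lambda)/A$ is analytic in $\Lambda$ and the $|A|^{\kappa_i}$. Finally, evaluation of a bounded holomorphic map at an interior point is jointly analytic.

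We claim that at the limit point there is a bounded operator $\mathcal P$ such that $\mathcal P\,\partial_{\mathbf h}\mathcal S-I$ is compact. The principal part of the linearization of (M1) is the pulled-back Laplacian times the positive continuous factor $\psi_v\partial_h\Lambda-(\nabla U_v\circ\Phi)\cdot\partial_h\Phi$. Its lower order terms are compact from $W^{2,4}$ to $L^4$. Cut off inside the collars, and invert the principal part with Dirichlet conditions on a smooth subdomain \cite[Theorem 9.15]{GT}. Modulo a compact operator, this recovers the variation of $h_v$ except on the half of each collar next to the cut. In particular it recovers the variations of $\varphi^\pm$. The linearization of (M2) then recovers the variation of $h_v$ on the collars. A partition of unity proves the claim.

Apply the analytic Lyapunov-Schmidt reduction to $\mathcal P\mathcal S=0$. All solutions of $\mathcal S=0$ near the limit point then have the form $(\mathbf h,\pi,\widetilde\eta)=\mathcal A(b,\mathbf N)$, where $\mathcal A$ is analytic and $b$ ranges in a finite-dimensional space. Such a point is a solution if and only if
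\[
\|\mathcal S(\mathcal A(b,\mathbf N),\mathbf N)\|_{L^2}^2=0 .
\]
This is one Dulac-analytic equation in $(b,L)$. Since $\Phi$ is the identity on $B$, the components of \eqref{out} are Dulac-analytic as well. By Proposition \ref{P:omin}, the points \eqref{out} obtained from small $b$ and large $L$ form a definable set. It contains $(\xi,\eta_\xi)$ for almost all $\xi$. Intersecting with $\Xi\times\R^n$ proves $(\star)$. \qed

\section{Proof of Theorem \ref{T:KL}}\label{S:KL}

Norms without subscripts are those of $H^1_0$ and $H^{-1}$. If $\mathscr L$ is invertible, then $|E(v)-E(\phi)|\le C\|v-\phi\|^2\le C\|E'(v)\|^2$ near $\phi$, and we are done. So let $\mathcal N\neq\{0\}$.

Take $B$, $P$, $H$ as in \S\ref{Ss:red}, and suppose that $\Xi$ satisfies the assumptions of Proposition \ref{P:def}. Let $v$ be close to $\phi$, with $\xi:=Pv\in\Xi$. Since $\mathcal M(v)-\mathcal M(u_\xi)=E'(v)$ and $\eta_\xi=P(v-u_\xi)$, we have
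\[
\|v-u_\xi\|+|\nabla H(\xi)|\le C\|E'(v)\| .
\]
Taylor's formula at $v$ then gives $|E(v)-H(\xi)|\le C_1\|E'(v)\|^2$. Put $d=|E(v)-E(\phi)|$. Either $d\le2C_1\|E'(v)\|^2$, or $|H(\xi)-E(\phi)|\ge d/2$. In the second case, Propositions \ref{P:def} and \ref{P:Ku} give $\Theta_\Xi(d/2)\le C\|E'(v)\|$, where $\Theta_\Xi$ is Kurdyka's function. Hence
\begin{equation}\label{local}
c\min\{d^{1/2},\Theta_\Xi(d/2)\}\le\|E'(v)\| .
\end{equation}
The reciprocal of the left-hand side is integrable near $d=0$, and this property is preserved under finite minima. It remains to choose $B$ and $\Xi$.

If $\phi\ne0$, choose $B$ so that $\phi$ has no zero in $\overline B$, and let $\Xi$ be a small ball centered at $P\phi$. Then \eqref{nonvan} holds, and \eqref{local} proves the theorem.

Let $\phi=0$. For a unit vector $e\in\mathcal N$, choose $B$ so that $e$ has no zero in $\overline B$. We have
\[
u_\xi=(\mathscr L+P^*P)^{-1}P^*\xi+o(|\xi|)\quad\text{in }L^\infty,\qquad(\mathscr L+P^*P)^{-1}P^*Pe=e .
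\]
So \eqref{nonvan} holds on a small truncated open cone $\Xi$ around the direction $Pe$. Thus \eqref{local} holds for all small $v\ne0$ with $v/\|v\|$ in a neighborhood of $e$. Finitely many such neighborhoods cover the unit sphere of $\mathcal N$. For the remaining small $v$ we have $\|\mathscr Lv\|\ge c\|v\|$, hence $|E(v)|\le C\|v\|^2\le C\|E'(v)\|^2$. This completes the proof. \qed

\section{Proofs of Theorems \ref{T:conv} and \ref{T:FD}}\label{S:conv}

The following lemma is the usual argument of \L ojasiewicz and Simon, arranged as in \cite{ASS} to allow a weak norm on the time derivative.

\begin{lemma}\label{L:conv}
Let $q\ge2$ and let $u:[0,\infty)\to H^1_0(\Omega)$ be bounded. Suppose that $z=|u|^{q-2}u$ is locally absolutely continuous in $H^{-1}$, that $E(u(t))$ is nonincreasing, and that for some $c>0$
\begin{equation}\label{diss}
-\frac d{dt}E(u)\ge c\big(\|z_t\|_{H^{-1}}^2+\|E'(u)\|_{H^{-1}}^2\big)\qquad\text{a.e.}
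\end{equation}
Then $u(t)$ converges in $H^1_0(\Omega)$ to an equilibrium.
\end{lemma}

\begin{proof}
By \eqref{diss} there are $t_n\to\infty$ with $E'(u(t_n))\to0$. The map $g:H^1_0\to H^{-1}$ is compact, so along a subsequence $u(t_n)$ converges strongly to an equilibrium $\phi$. Then $e(t)=E(u(t))-E(\phi)$ decreases to $0$. If $e$ vanishes at a finite time, $z$ is eventually constant. So assume $e>0$.

Put $z_\infty=|\phi|^{q-2}\phi$. If $s_n\to\infty$ and $z(s_n)\to z_\infty$ in $H^{-1}$, then $u(s_n)\to\phi$ weakly in $H^1_0$. The convergence is strong, since $E(u(s_n))\to E(\phi)$ and the potential term is weakly continuous. Hence there is $\varepsilon>0$ such that \eqref{KL} applies to $u(t)$ whenever $t$ is large and $\|z(t)-z_\infty\|_{H^{-1}}<\varepsilon$.

Let $\Psi(r)=\int_0^rd\rho/\Theta(\rho)$. At almost all such times, \eqref{KL} and \eqref{diss} give $-\frac d{dt}\Psi(e)\ge2c\|z_t\|_{H^{-1}}$. Since $\Psi(e)$ is nonincreasing, we get
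\[
\|z(t)-z_\infty\|_{H^{-1}}\le\|z(t_n)-z_\infty\|_{H^{-1}}+\frac{\Psi(e(t_n))}{2c}
\]
from time $t_n$ until the left-hand side first reaches $\varepsilon$. The right-hand side tends to $0$, so for large $n$ this never happens. Thus $z(t)\to z_\infty$, and then $u(t)\to\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conv}]
Since $H^1_0\subset\mathcal X_s\subset L^2$, both $\|u_t\|_{H^{-1}}$ and $\|E'(u)\|_{H^{-1}}$ are at most $C\|w\|_{\mathcal X_s}$. So \eqref{ei} gives \eqref{diss} with $q=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:FD}]
Let $g(r)=-\frac{q-1}{q-2}|r|^{q-2}r$, and put $v(\tau)=(t_*-t)^{-1/(q-2)}u(t)$ with $\tau=\log(t_*/(t_*-t))$. Then $z=|v|^{q-2}v$ satisfies $z_\tau=-E'(v)$. It is known \cite{AK,Ak1}, without any sign condition, that $\|v\|_{H^1_0}$ is bounded above and away from zero, that $E(v)$ is nonincreasing, and that
\[
-\frac d{d\tau}E(v)\ge c\,\big\|\partial_\tau(|v|^{(q-2)/2}v)\big\|_{L^2}^2 .
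\]
By H\"older's inequality and the bound on $v$, the right-hand side controls $\|z_\tau\|_{L^{q/(q-1)}}^2$, and hence $\|z_\tau\|_{H^{-1}}^2$. Lemma \ref{L:conv} applies.
\end{proof}

\appendix

\section{Proof of Proposition \ref{P:omin}}

We verify the hypothesis of Proposition \ref{P:Lion}. The plan is to connect a given sequence of solutions of a system to an arc of solutions, one scale at a time. Along the arc, the Phragm\'en-Lindel\"of theorem turns formal identities into true ones.

\subsection{Fields of germs}
We consider germs of real functions at $t=+\infty$, and write $f\prec g$ if $f/g\to0$. Let $\K_0$ be the field of convergent real Puiseux series in $1/t$. Put $\tau_0=S_0=t$ and $D_0(C)=\{\Re t>C\}$. A statement holds \emph{on $D_d$} if it holds on some $D_d(C)$. Limits on $D_d$ are uniform limits on $D_d(C)$ as $C\to\infty$.

\begin{lemma}\label{L:tower}
For any successive choices of positive germs $\tau_{d}\in\K_{d-1}$ with $\tau_{d}\succ\tau_{d-1}$, there are fields $\K_d\supset\K_{d-1}$, germs $S_d\in\K_{d-1}$ with $S_d/\tau_d\to1$, and domains $D_d(C)$ with the following properties.
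\begin{enumerate}
\item[\rm(K1)] For large $C$, $S_d$ maps $D_d(C)$ conformally onto $\{\Re\zeta>C\}$, and a real ray onto $(C,\infty)$. Each $D_{d-1}(C)$ contains some $D_d(C')$.
\item[\rm(K2)] $\K_d$ is real closed, and closed under substituting infinitesimals into convergent power series. Its elements are holomorphic on $D_d$, and those with $f\prec1$ tend to $0$ on $D_d$.
\item[\rm(K3)] On $D_d$, the quantities $|\tau_d|^{1/2}$, $\Re\tau_{d-1}$ and $\log|f|$, for $0\ne f\in\K_{d-1}$, are $o(\Re\tau_d)$, and $\Re\tau_d\to+\infty$. The field $\K_d$ consists of the real germs that are holomorphic on $D_d$ and have there an asymptotic expansion $\sum f_\lambda e^{-\lambda\tau_d}$ with $f_\lambda\in\K_{d-1}$. An element with zero expansion is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose levels $0,\dots,d$ are constructed. We first prove two facts by induction on $d$. Both are clear for $d=0$. Arguments of positive germs are continued from the real axis.

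\step{(1) For $f\in\K_d$ there is $f_1\in\K_d$ with $|\Im f|\le|f_1\arg t|$ on $D_d$. If $f$ is bounded, one can take $f_1\prec1$.}

If $h\in\K_d$ is bounded, Cauchy's estimate in the variable $S_d$ gives $|\Im h|\le C|\Im S_d|$. Apply the induction hypothesis to $S_d$ and $\tau_d$. We find $f_2\in\K_{d-1}$ with
\[
|\Im(e^{-\lambda\tau_d}h)|\le C|e^{-\lambda\tau_d}f_2\arg t| .
\]
Every $f$ has the form $e^{-\lambda\tau_d}h$. A bounded $f$ is a bounded element of $\K_{d-1}$ plus such a term with $\lambda>0$. This proves (1).

\step{(2) If $f\in\K_d$ tends to $+\infty$, then $\arg f$ has the sign of $\arg t$ on $D_d$.}

Write $f=ct^{\lambda_0}e^U(1+h)$, with $U=\sum_{i=1}^d\lambda_i\tau_i$ and $h\prec1$. By (1), $\arg f=\Im U+(\lambda_0+o(1))\arg t$. If $U=0$, then $\lambda_0>0$ and we are done. Otherwise $U\in\K_{d-1}$ and $U/t\to+\infty$. By induction $\arg U/\arg t>1$ off the real axis. Also $\Re U>0$ on $D_d$, since $e^{-U}\prec1$. Hence $\Im U/\arg t\ge\frac2\pi|U|\to\infty$, which proves (2).

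\smallskip
By (2), for positive $U,V\in\K_d$,
\begin{equation}\label{arg}
1\prec U\prec V\quad\Longrightarrow\quad|\arg U|\le|\arg V|\ \text{ on }D_d .
\end{equation}
Now put $M=(\tau_d\tau_{d+1})^{1/2}$ and $S_{d+1}=\tau_{d+1}-M$. Apply \eqref{arg} to $U=S_d-S_d^{1/2}$ and $V=S_{d+1}$. On the closure of some $D_d(C_0)$ we obtain $|S_{d+1}|\ge|S_d|$ and
\[
|\arg S_{d+1}|\le\pi/2\quad\Longrightarrow\quad\Re S_d\ge\tfrac12|S_d|^{1/2}.
\]
Define
\[
D_{d+1}(C)=\{t\in D_d(C_0):|\arg S_{d+1}|<\pi/2,\ \Re S_{d+1}>C\}.
\]
For large $C$ its closure misses $\partial D_d(C_0)$, and $S_{d+1}$ maps it properly to the half-plane. By (2), real values are taken only on the real axis, where $S_{d+1}'>0$. So the map has degree one, and (K1) follows.

Apply \eqref{arg} to $U=M-n\tau_d$ and $U=M-n\tau_{d+1}^{1/2}$, with $V=S_{d+1}$ and any $n$. This gives $\Re U>0$ on $D_{d+1}$, and hence the estimates in (K3).

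Define $\K_{d+1}$ as in (K3). An element with zero expansion is bounded on a half-plane in the variable $S_{d+1}$, and decays faster than every exponential on the real axis. So it vanishes by the Phragm\'en-Lindel\"of theorem. Taylor's formula gives closure under power series, and hence under inversion. The least exponent is a valuation with value group $\R$ and residue field $\K_d$. It is henselian by the analytic implicit function theorem. Thus $\K_{d+1}$ is real closed. The last part of (K2) is read off from the leading term.
\end{proof}

\subsection{Sequences and arcs}
Fix $0\le m\le n$. For $x\in\R^n$ and $i\le m$, put $T_i=1/(x_1\cdots x_i)$. A \emph{length of level $i$} is a function $a_1T_1+\dots+a_iT_i+l(x)$, with $a_i>0$ and $l$ affine.

For $0\le j\le m$, let $R_j$ be the algebra of germs on the sets $U_\delta=\{|x|<\delta,\ x_1,\dots,x_j>0\}$ generated by
\begin{itemize}
\item $1/x_i$ and $e^{aT_i}$, for $i\le j$ and $a\in\R$;
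\item the Dulac-analytic functions $F(x,L_1,\dots,L_l)$, where the $L_i$ are lengths of level at most $j$.
\end{itemize}
It is closed under partial derivatives. Set $X_j=x_1\cdots x_{j+1}$ for $j<m$, and $X_m=0$.

An \emph{arc of level $j$} is a tuple $\gamma\in\K_d^n$, for some choice of $\tau_1,\dots,\tau_d$, such that:
\begin{itemize}
\item $|\gamma|\prec1$ and $X_j(\gamma)\tau_d\prec1$;
\item $T_i(\gamma)-\tau_{d_i}\prec1$ for $i\le j$, with some $1\le d_1<\dots<d_j\le d$;
\item $F(\gamma)\in\K_d$ for all $F\in R_j$.
\end{itemize}

Fix a nonprincipal ultrafilter on $\mathbb N$. We regard real sequences, modulo equality for almost all indices, as elements of the ordered field ${}^*\R$. Let $z=(z^\nu)$ be an infinitesimal point with $z_1,\dots,z_j>0$. Put $\p=\{F\in R_j:F(z)=0\}$, and let $K\subset{}^*\R$ be the fraction field of $R_j(z)$.

We call $z$ \emph{$j$-tame} if there are $f=(f_1,\dots,f_s)$ in $\p$ and a splitting $x=(x',x'')$ of the coordinates, with $x''\in\R^s$ and $J=\det(\partial f/\partial x'')\notin\p$, such that:
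\begin{enumerate}
\item[(a)] Each $F\in\p$ vanishes on $\{f=0\}$ near $z^\nu$, for almost all $\nu$.
\item[(b)] Given $\delta>0$ and finitely many $G\in R_j$ with $G(z)>0$, there is a connected set
\[
W\subset\{x\in U_\delta:\ f=0,\ G>0,\ |X_j\log G|<\delta\}
\]
that contains almost all $z^\nu$, and also the tail of an arc of level $j$ on which every element of $\p$ vanishes.
\end{enumerate}
We always include $J^2$ among the $G$. By (a) and analytic continuation, any prescribed finite subset of $\p$ then vanishes on $W$ if $\delta$ is small. By (b), $X_j(z)\log a$ is infinitesimal for every positive $a\in K$.

\begin{lemma}\label{L:tame}
Every infinitesimal point $x^*$ with $x^*_1,\dots,x^*_m>0$ is $m$-tame.
\end{lemma}

\begin{proof}
We construct $j$-tame points $z$ with the same coordinates $x'$ as $x^*$, such that $y^*=x^*-z$ is smaller in norm than every positive element of $K$. We start with $j=0$, $z=0$ and $f=x$. If $j=m$ and $y^*=0$, we are done. Otherwise we pass to new data $(j^+,s^+,z^+)$, with either $j^+=j$ and $s^+<s$, or $j^+=j+1$ and $s^+\le s$. So the process terminates.

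\step{Step 1. The next scale.}
Write $x=w+y$, where $f(w)=0$ and $y$ has only $x''$-components. One of two cases occurs.

\emph{Case 1: $y^*\ne0$ and $X_j(x^*)\log|y^*|$ is infinitesimal.} Put $j^+=j$. Write the component of $y$ that is largest in modulus at $y^*$ as $\pm\ep$, with $\ep>0$. Write the others as $\ep^{1/2}Y$, with $Y\in\R^{s-1}$.

\emph{Case 2: $j<m$ and $|y^*|\le e^{-2cT_{j+1}(x^*)}$ for some real $c>0$.} Then $z_{j+1}>0$, and $T_{j+1}(z)-T_{j+1}(x^*)$ is infinitesimal. Put $j^+=j+1$, $\ep=e^{-T_{j+1}(w)}$ and $y=\ep^cY$, with $Y\in\R^s$.

In both cases $x^*$ corresponds to a triple $(z,\ep^*,Y^*)$. Here $\ep^*$ is smaller than every positive element of $K$, and $|Y^*|$ is bounded by a positive power of $\ep^*$. Every $F\in R_{j^+}$ has an expansion
\begin{equation}\label{exp}
F(w+y)\sim\sum_\lambda\ep^\lambda F_\lambda(w,Y).
\end{equation}
The $F_\lambda$ are polynomials in $Y$ over $R_j$ in Case 1, and over $R_j[1/x_{j+1}]$ in Case 2. To obtain it, insert \eqref{dulac} for the lengths of level $j+1$, if any, and apply Taylor's formula to $\mathcal F$ and in $y$. Remainders are controlled by Cauchy's estimates. Indeed, an element of $R_j$ is holomorphic and bounded by $|e^{CT_j(w)}|$ on the complex ball of radius $|e^{-T_j(w)}|$ about $w$. For $j=0$ the bound and the radius are constants.

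Each remainder estimate holds for complex $|Y|\le2$, real $w\in U_\delta$ (with $w_{j+1}>0$ in Case 2) and $\ep<r(w)$. Here $\delta$ and the positive function $r\in R_j$ depend on $F$ and the order. By (K3), it also holds on $D_{d+1}$ for $w=\gamma(t)$ and $\ep=e^{-\tau_{d+1}(t)}$, if $\gamma\in\K_d^n$ is an arc of level $j$ and, in Case 2, $\tau_{d+1}=T_{j+1}(\gamma)$. The expansion can be differentiated term by term.

\step{Step 2. Formal equations.}
Let $\Bbbk=K((\ep))$ be the complete valued field of series $\sum a_\lambda\ep^\lambda$ with real exponents tending to $+\infty$. Evaluating \eqref{exp} at $w=z$ gives a homomorphism $F\mapsto\widehat F$ into the Tate algebra $\Bbbk\langle Y\rangle$. This algebra is Noetherian and Jacobson, and its maximal ideals have residue fields finite over $\Bbbk$ \cite{BGR}.

Call a number \emph{negligible} if its modulus is smaller than all powers of $\ep^*$. Evaluation at $(\ep^*,Y^*)$, modulo negligible numbers, has as kernel a prime ideal $\mathfrak P$ of $\Bbbk\langle Y\rangle$. Put
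\[
\p^+=\{F\in R_{j^+}:\widehat F\in\mathfrak P\}=\{F\in R_{j^+}:F(x^*)\text{ is negligible}\}.
\]
Choose $f^+=(f^+_1,\dots,f^+_{s^+})$ in $\p^+$, and $s^+$ of the coordinates $x_i$ that correspond to variables $Y$, so that their Jacobian $J^+$ is not in $\p^+$. Take $s^+$ maximal. Call these coordinates dependent and all others free.

For a free coordinate $x_l$, let $\partial^+_lF$ be the Jacobian of $(f^+,F)$ with respect to the dependent coordinates and $x_l$. Where $J^+\ne0$, these derivations form a frame tangent to $\{f^+=0\}$. By maximality, $\partial^+_l\p^+\subset\p^+$ whenever $x_l$ corresponds to a variable $Y$.

Let $I$ be the ideal generated by the $\widehat F$, $F\in\p^+$. Take a maximal ideal $\mathfrak m\supset\mathfrak P$ with $\widehat J^+\notin\mathfrak m$. The completed local ring of $\Bbbk\langle Y\rangle/(\widehat f^+)$ at $\mathfrak m$ is a power series ring, of characteristic zero, in the free variables $Y$. There $I$ generates a proper ideal stable under all partial derivatives, which must be zero. By Krull's theorem and the finite generation of $I$, there is $\Gamma\notin\mathfrak P$ with
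\begin{equation}\label{Gamma}
\Gamma I\subset(\widehat f^+).
\end{equation}

For $F\in\p^+$, write $\Gamma\widehat F=\sum A_i\widehat f_i^+$. Differentiate this identity in $Y$, in $w'$ along $\{f=0\}$, and in Case 1 also in $\ep$. The derivatives in $w'$ act on $K$ by (a), and in Case 2 on $\ep$ through its definition. Evaluating at $x^*$ shows that $dF$ is a combination of the $df_i^+$ modulo negligible numbers. Hence
\begin{equation}\label{stable}
\partial^+_l\p^+\subset\p^+\qquad\text{for every free coordinate }x_l .
\end{equation}

\step{Step 3. Approximate solutions.}
Take finitely many $G\in R_{j^+}\setminus\p^+$ that are positive at $x^*$. Choose $n_0$ so that $G$, $|J^+|$ and $|\Gamma|$ exceed $2(\ep^*)^{n_0}$ at $x^*$, and all exponents in these series and in $\widehat f^+$ exceed $-n_0$. Let $n_1$ be much larger than $n_0$. Let $[\,\cdot\,]$ denote truncation at order $2n_1$, with coefficients regarded as functions of $w$ (for $\Gamma$, choose quotients of elements of $R_j$ representing them). Consider the conditions
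\begin{equation}\label{approx}
|Y|<1,\qquad|[\widehat f^+]|<\ep^{n_1},\qquad[\widehat G],\ |[\widehat J^+]|,\ |[\Gamma]|>\ep^{n_0}.
\end{equation}
They hold at $(z,\ep^*,Y^*)$.

Wherever they hold and $\ep$ is small enough, Newton's iteration with fixed derivative, in the dependent variables, converges to a zero of $f^+$. This zero is unique within distance $\ep^{n_1/2}$ in $Y$, and it depends continuously on the starting point. Let $z^+$ be the zero obtained from $x^*$. Since $f^+(x^*)$ is negligible, so is $x^*-z^+$. In particular $z^+$ does not depend on $G$ or $n_1$.

Conditions \eqref{approx} are semialgebraic in $Y$ and in their coefficient vector $\mathbf c=\mathbf c(w,\ep)$. By Hardt's triviality theorem \cite{BCR}, the point $(\mathbf c(z,\ep^*),Y^*)$ lies in a semialgebraic set $\mathcal C$ of solutions that is a trivial bundle over a semialgebraic base $\mathcal B$, with open connected fibers.

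Let $\overline K$ be the real closure of $K$. The formal vector $\mathbf c(z,\ep)$ satisfies the same polynomial inequalities as $\mathbf c(z,\ep^*)$. So its fiber in $\mathcal C$ over the real closed field $\overline K((\ep))$ is open and nonempty. It therefore contains a vector $Y_0$ of finite sums.

The formal iteration from $Y_0$ gives a zero $\widehat Y$ of $\widehat f^+$ with $\Gamma(\widehat Y)\ne0$. By \eqref{Gamma},
\begin{equation}\label{formal}
\widehat F(\widehat Y)=0\qquad\text{for all }F\in\p^+ .
\end{equation}
The iteration divides only by the leading coefficient of $\widehat J^+(Y_0)$. So the coefficients of $\mathbf c$, $Y_0$, $\widehat Y$ and all the $\widehat F$ lie in one ring $A\subset\overline K$ that is finitely generated over $R_j(z)$. Enlarging it, we may assume $A=R_j(z)[1/a][\vartheta]$, where the monic minimal polynomial of $\vartheta$ has coefficients in $R_j(z)[1/a]$.

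\step{Step 4. The connected set.}
Apply (b) to $z$, with a small $\delta'<1$, to obtain $W$ and an arc $\gamma\in\K_d^n$. By imposing finitely many conditions we arrange two things.

First, there is a quotient $r$ of elements of $R_j$, with $0<r<1$ and $|X_j\log r|<\delta'$ on $W$, such that for $w\in W$ and $0<\ep<r(w)$ we have $\mathbf c(w,\ep)\in\mathcal B$ and all the smallness conditions above. This is possible because membership in $\mathcal B$ depends on the signs of finitely many finite sums $\sum e_\lambda(w)\ep^\lambda$. Coefficients vanishing at $z$ vanish on $W$. The first remaining one keeps its sign on $W$, and dominates the sum when $\ep<r(w)$ for a suitable $r$.

Second, the homomorphism $F(z)\mapsto F(\gamma)$ extends to a homomorphism $A\to\K_d$ preserving the finitely many signs which express that $(\mathbf c,Y_0)\in\mathcal C$. Such an extension amounts to a root of the specialized minimal polynomial at which certain polynomials have prescribed signs. By Tarski's theorem, its existence in the real closed field $\K_d$ depends only on the signs of finitely many elements of $R_j$.

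Consider the triples $(w,\ep,Y)$ with $w\in W$ and $(\mathbf c(w,\ep),Y)\in\mathcal C$, where
\[
0<\ep<r(w),\ \ |X_j(w)\log\ep|<\delta'\quad\text{in Case 1},\qquad\ep=e^{-T_{j+1}(w)}\quad\text{in Case 2}.
\]
Since $|X_j\log r|<\delta'$, in Case 1 the values of $\ep$ form a nonempty interval with continuous endpoints, and in Case 2 we have $\ep<r(w)$. So the triples form a connected set.

Let $W^+$ be its image under Newton's iteration. It is connected and contains almost all terms of $z^+$. On it, $f^+=0$ and $\ep^{n_0+1}<G<\ep^{-n_0}$. Moreover $|X_{j^+}\log\ep|\le C\delta'$ on $W^+$, if $r$ is small enough. In Case 1 this follows from the definition. In Case 2 it follows from $X_{j+1}T_{j+1}=x_{j+2}$, or from $X_m=0$. For small $\delta'$, the set $W^+$ thus satisfies the inclusion required in (b).

\step{Step 5. The arc.}
In Case 1, choose a positive $\tau_{d+1}\in\K_d$ with $\tau_{d+1}\succ\tau_d$ and $X_j(\gamma)\tau_{d+1}\prec1$. One can take $(\tau_d/|X_j(\gamma)|)^{1/2}$, or $\tau_d^2$ if $X_j(\gamma)=0$. In Case 2, put $\tau_{d+1}=T_{j+1}(\gamma)\succ\tau_d$.

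Set $\ep=e^{-\tau_{d+1}}$ and specialize $Y_0$ by $A\to\K_d$. For large real $t$, the resulting triple belongs to the connected set of Step 4. By (K2), the inequalities \eqref{approx} persist for the moduli on $D_{d+1}$, up to factors $1+o(1)$. So the iteration converges uniformly on $D_{d+1}$, gaining a fixed power of $\ep$ at each step.

By \eqref{exp}, the iterates have components in $\K_{d+1}$. Hence so does their limit, and its expansion is the specialization of $\widehat Y$. We obtain a germ $\gamma^+=\gamma+y$ with tail in $W^+$. For $F\in R_{j^+}$, the germ $F(\gamma^+)$ lies in $\K_{d+1}$, and its expansion is the specialization of $\widehat F(\widehat Y)$. Thus $\gamma^+$ is an arc of level $j^+$. By \eqref{formal} and (K3), every element of $\p^+$ vanishes on it.

\step{Step 6. Conclusion.}
Let $F\in\p^+$, and choose $W^+$ inside the domain of $F$ and $f^+$. By \eqref{stable}, all iterated tangential derivatives of $F$ vanish on the analytic arc $\gamma^+$. So $F$ vanishes on the connected component of the analytic manifold $\{f^+=0,\ J^+\ne0\}$ that contains $W^+$.

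This proves (a) for $\p^+$, and shows that $F(z^+)=0$. Conversely, $F(z^+)=0$ implies $F\in\p^+$, because $x^*-z^+$ is negligible. So $\p^+$ is the ideal of $z^+$, and Steps 4 and 5 give (b). The nonzero elements of the new fraction field are not negligible, so $x^*-z^+$ is smaller than all of them in modulus. This completes the induction.
\end{proof}

\subsection{End of the proof}
For each Dulac-analytic $F$, fix $\delta$ so small that the $N_i$ are analytic on $[1/\delta,\infty)$ and $\mathcal F$ is analytic near the closure of its arguments for $|b_i|\le\delta$, $L_i\ge1/\delta$. Substituting $b_i=\delta s_i/(1+s_i^2)$ and $L_i=1/\delta+\sigma_i^2$ gives an analytic function on a whole Euclidean space. Let $\mathfrak F$ be the smallest family that contains all these functions and has the closure properties of Proposition \ref{P:Lion}.

Take a square system from $\mathfrak F$. Introduce new variables for the arguments $b_i$, $L_i$ and clear denominators. This preserves nondegenerate zeros. The system becomes polynomial in the variables and in finitely many Dulac-analytic functions of them. Suppose it has a sequence of distinct nondegenerate zeros, and pass to limits along the ultrafilter.

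We translate each variable with a finite limit so that it tends to $0$. If it is a length, the Dulac functions are analytic in it. If a variable other than a length tends to infinity, we replace it by its reciprocal and clear denominators.

For the lengths tending to infinity, choose a basis $T_1,\dots,T_m$ of their real span modulo bounded sequences, with $T_1\to+\infty$ and $T_{i+1}/T_i\to+\infty$. Complete it by bounded combinations, translated so as to tend to $0$, to a system of affine coordinates. Then put $x_1=1/T_1$ and $x_i=T_{i-1}/T_i$.

We have obtained $n$ elements of $R_m$ with a nondegenerate common zero $x^*$, which is $m$-tame by Lemma \ref{L:tame}. Property (a) forces $s=n$. The connected set $W$ in (b) then consists of nondegenerate zeros of $f$, so it is a single point. But it contains almost all terms of a sequence of distinct points. This contradiction verifies the hypothesis of Proposition \ref{P:Lion}, and Proposition \ref{P:omin} follows. \qed

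\begin{thebibliography}{99}

\bibitem{Ak1} G.~Akagi, Stability of non-isolated asymptotic profiles for fast diffusion, Comm. Math. Phys. 345 (2016); arXiv:1507.00795.

\bibitem{Ak2} G.~Akagi, Rates of convergence to non-degenerate asymptotic profiles for fast diffusion via energy methods, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2109.03960.

\bibitem{AK} G.~Akagi and R.~Kajikiya, Stability analysis of asymptotic profiles for sign-changing solutions to fast diffusion equations, Manuscripta Math. 141 (2013).

\bibitem{ASS} G.~Akagi, G.~Schimperna and A.~Segatti, Convergence of solutions for the fractional Cahn-Hilliard system, J. Funct. Anal. 276 (2019).

\bibitem{BH} J.~G.~Berryman and C.~J.~Holland, Stability of the separable solution for fast diffusion, Arch. Rational Mech. Anal. 74 (1980).

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

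\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.

\bibitem{BF} L.~Brasco and G.~Franzina, An overview on constrained critical points of Dirichlet integrals, Rend. Semin. Mat. Univ. Politec. Torino 78 (2020).

\bibitem{CL} T.~Cazenave and P.-L.~Lions, Solutions globales d'\'equations de la chaleur semi lin\'eaires, Comm. Partial Differential Equations 9 (1984).

\bibitem{Ch} R.~Chill, On the \L ojasiewicz-Simon gradient inequality, J. Funct. Anal. 201 (2003).

\bibitem{FS} E.~Feireisl and F.~Simondon, Convergence for semilinear degenerate parabolic equations in several space dimensions, J. Dynam. Differential Equations 12 (2000).

\bibitem{GKS} Z.~Galal, T.~Kaiser and P.~Speissegger, Ilyashenko algebras based on transserial asymptotic expansions, Adv. Math. 367 (2020).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

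\bibitem{HR} J.~K.~Hale and G.~Raugel, Convergence in gradient-like systems with applications to PDE, Z. Angew. Math. Phys. 43 (1992).

\bibitem{Il} Yu.~S.~Ilyashenko, \emph{Finiteness Theorems for Limit Cycles}, Transl. Math. Monogr. 94, Amer. Math. Soc., 1991.

\bibitem{Ka} T.~Kaiser, The Dirichlet problem in the plane with semianalytic raw data, quasi analyticity, and o-minimal structure, Duke Math. J. 147 (2009).

\bibitem{KRS} T.~Kaiser, J.-P.~Rolin and P.~Speissegger, Transition maps at non-resonant hyperbolic singularities are o-minimal, J. Reine Angew. Math. 636 (2009).

\bibitem{Ku} K.~Kurdyka, On gradients of functions definable in o-minimal structures, Ann. Inst. Fourier 48 (1998).

\bibitem{Li} J.-M.~Lion, Finitude simple et structures o-minimales, J. Symbolic Logic 67 (2002), 1616--1622.

\bibitem{Ma} H.~Matano, Convergence of solutions of one-dimensional semilinear parabolic equations, J. Math. Kyoto Univ. 18 (1978).

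\bibitem{OAI} OpenAI, Uniform bounds for planar polynomial limit cycles, preprint (2026), github.com/openai/math.

\bibitem{PS} P.~Pol\'a\v cik and F.~Simondon, Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains, J. Differential Equations 186 (2002).

\bibitem{RH} P.~Rybka and K.-H.~Hoffmann, Convergence of solutions to Cahn-Hilliard equation, Comm. Partial Differential Equations 24 (1999).

\bibitem{Si} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983).

\bibitem{Sp} P.~Speissegger, The Pfaffian closure of an o-minimal structure, J. Reine Angew. Math. 508 (1999).

\bibitem{Ve} I.~N.~Vekua, \emph{Generalized Analytic Functions}, Pergamon, 1962.

\bibitem{Ze} T.~I.~Zelenyak, Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable, Differential Equations 4 (1968).

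\end{thebibliography}
\end{document}
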